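\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Spec}{\mathcal{S}pec}
\newcommand{\perm}{\mathit{Perm}}
\newcommand{\permmc}{\underline{\mathit{Perm}}}
\newcommand{\PC}{\mathbf{PC}}
\newcommand{\GE}{G\mathcal{E}}
\newcommand{\GB}{G\mathcal{B}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
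\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Fun}{Fun}

\title{Constructing equivariant spectra via representable functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bohmann and Osorno showed that $K$-theory turns a Mackey functor of permutative categories into a spectral Mackey functor, and hence into a genuine equivariant spectrum. We give a short proof of their theorem. Up to objectwise equivalence, the spectral Mackey functor is a restriction of the presheaf represented by the free permutative category on one object. The exact statement follows by cancelling one surjection, with no coherence diagrams to verify. As applications, we recover Eilenberg--MacLane spectra for Mackey functors and suspension spectra of finite $G$-sets.
\end{abstract}

\maketitle

\section{Introduction}

An infinite loop space machine $\K$ turns a permutative category into a spectrum, and some of the most basic spectra come from very small input. An abelian group gives its Eilenberg--MacLane spectrum, and the groupoid of finite sets gives the sphere. For a finite group $G$, one would like to build genuine $G$-spectra in the same way, one fixed point spectrum at a time.

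The fixed point spectra of a $G$-spectrum are tied together by restrictions and transfers. Guillou and May \cite{GM} showed that this system is a complete description: $G$-spectra are modeled by \emph{spectral Mackey functors}, the enriched presheaves on a spectral Burnside category $\GB$. Bohmann and Osorno \cite{BO} supplied the matching categorical input. This paper gives a new proof of their theorem, which we state informally here and precisely as Theorem \ref{thm:precise}.

\begin{thm}[Main Theorem; Bohmann--Osorno]\label{thm:main}
Let $G$ be a finite group. If $X$ is a Mackey functor of permutative categories, then the spectra $\K X(A)$ form a spectral Mackey functor $\GB^\op\to\Spec$, functorially in $X$.
\end{thm}

The two applications in \cite{BO} can be read off from the proof.

\begin{cor}\label{cor:EM}
Applied to an ordinary Mackey functor, the construction yields its Eilenberg--MacLane spectrum.
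\end{cor}

\begin{cor}\label{cor:susp}
Applied to the categorical Mackey functor represented by a finite $G$-set $Z$, the construction yields $\Sigma^\infty_G Z_+$.
\end{cor}

Our starting point is that representable presheaves are enriched automatically. Let $\F$ be the free permutative category on one object, and put
\[\wh X(A)=\perm(\F,X(A)).\]
Spans act on $\wh X$ by composition, so $\K\wh X$ is a spectral Mackey functor for formal reasons. Evaluation at the generator of $\F$ gives $K$-theory equivalences $e\colon\wh X(A)\to X(A)$, so $\K\wh X$ is already the desired $G$-spectrum. To obtain the spectra $\K X(A)$ themselves, we observe that $e$ is a strict surjection and can therefore be cancelled from equations. This proves our one technical result, made precise in Theorem \ref{thm:quotient}.

\begin{thm}\label{thm:introquotient}
A Mackey functor of permutative categories $X$ is naturally a right module over the categories of spans, namely a quotient of $\wh X$.
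\end{thm}

We compare this with the earlier proofs. Bohmann and Osorno construct an enriched functor $\Phi$ from a spectral category of permutative categories to spectra. For this they check that evaluation is bilinear and satisfies a trilinear identity, chase a six-part diagram of spectra, and treat units by the Barratt--Priddy--Quillen theorem. Johnson and Yau \cite{JY} develop that argument in full for closed multicategories.

The shortest route we know in the literature, and the closest to ours, is that of Malkiewich and Merling \cite[\S2]{MM}. Building on Elmendorf and Mandell \cite{EM}, they view a categorical Mackey functor as a module and use that multifunctors preserve modules. We take this step from them; it is Lemma \ref{lem:K}. Their route also needs a translation from enriched functors to modules, which they state without proof. For permutative categories that translation comes from the closed structure, whose axioms are verified in \cite[Chapters 6 and 8]{JY}.

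Checking the axioms for evaluation is thus the nonformal step common to these proofs, and it is the step we remove. It is not needed at all for $\K\wh X$, and for the exact statement it is replaced by the single identity (\ref{eq:key}). The map $e$ is familiar from the pseudo-closed structure of Hyland and Power \cite{HP}; we claim novelty only for its use here. Barwick \cite{Ba} constructs $G$-spectra from similar data in an $\infty$-categorical model, which does not give a point-set statement about $\GB$.

Sections \ref{sec:modules} and \ref{sec:perm} recall modules and the definitions in the statement of the theorem. Section \ref{sec:key} contains the new argument. Section \ref{sec:main} deduces the main theorem, and Section \ref{sec:examples} proves the two corollaries.

\section{Notation and background on modules}\label{sec:modules}

In this section we fix notation and recall two formal facts about modules. Multifunctors are not assumed to be symmetric. We write composition in a multicategory $\M$ as $g(f_1,\dots,f_n)$, and we write $1$ for identity morphisms.

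A category $C$ enriched in $\M$ has morphism objects $C(A,B)$, together with associative and unital composition and unit morphisms
\[\mu\colon (C(B,E),C(A,B))\to C(A,E),\qquad u\colon()\to C(A,A).\]
An enriched functor $P\colon C\to D$ satisfies $P\mu=\mu(P,P)$ and $Pu=u$. An enriched natural transformation $\alpha\colon P'\to P$ consists of morphisms $\alpha_A\colon()\to D(P'A,PA)$ such that $\mu(P,\alpha_A)=\mu(\alpha_B,P')$ on $C(A,B)$.

\begin{defn}\label{defn:module}
A \emph{right $C$-module} consists of objects $M(A)$ of $\M$ and morphisms $\rho\colon(M(B),C(A,B))\to M(A)$ such that
\[\rho(\rho,1)=\rho(1,\mu)\qquad\text{and}\qquad\rho(1,u)=1.\]
A \emph{map of modules} consists of morphisms $\alpha_A\colon M(A)\to M'(A)$ such that $\alpha_A\rho=\rho'(\alpha_B,1)$.
\end{defn}

\begin{ex}[Representables]\label{ex:rep}
For an enriched functor $P\colon C\to D$ and an object $U$ of $D$, the objects $D(PA,U)$ form a right $C$-module with action $\mu(1,P)$. A transformation $\alpha\colon P'\to P$ induces a map of modules with components $\mu(1,\alpha_A)$. Indeed, $\mu(1,Pu)=\mu(1,u)=1$, and associativity in $D$ gives
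\begin{gather*}
\mu(\mu(1,P),P)=\mu(1,\mu(P,P))=\mu(1,P\mu),\\
\mu(\mu(1,P),\alpha_A)=\mu(1,\mu(P,\alpha_A))=\mu(1,\mu(\alpha_B,P'))=\mu(\mu(1,\alpha_B),P').
\end{gather*}
\end{ex}

Let $\Spec$ be a closed symmetric monoidal category of spectra, regarded as a multicategory by means of the smash product. A multifunctor $\K\colon\M\to\Spec$ carries $C$ to a spectral category $\K_\bullet C$ with the same objects and with morphism spectra $\K C(A,B)$.

\begin{lemma}[\textit{cf}.\ {\cite{EM}, \cite[\S2]{MM}}]\label{lem:K}
Applying $\K$ objectwise defines a functor from right $C$-modules to $\Fun_{\Spec}((\K_\bullet C)^\op,\Spec)$.
\end{lemma}

\begin{proof}
Since $\K$ preserves composites and identities, the maps $\K\rho$ and $\K\alpha_A$ satisfy the three equations of Definition \ref{defn:module}. The adjoint of $\K\rho$ is a map
\[\K C(A,B)\to F(\K M(B),\K M(A)).\]
Composition of function spectra is by definition adjoint to two successive evaluations, and the unit is adjoint to the identity. The three equations are therefore the adjoints of the composition and unit axioms for a spectral functor and of the axiom for a spectral natural transformation.
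\end{proof}

\section{Multilinear functors and the $\PC$-category $\perm$}\label{sec:perm}

We now recall the two structures without which the main theorem cannot be stated. The multifunctor $\K$ defines the target of the construction, and the self-enrichment of permutative categories defines its source. These are the only results quoted in the proof.

Permutative categories are small, with sum $\oplus$, unit $0$ and symmetry $\gamma$. They may be topologically enriched, in which case functors are continuous and natural transformations are topologized by their components.

\begin{defn}[{\cite[\S3]{EM}}]\label{defn:multilinear}
A \emph{multilinear functor} $f\colon(\A_1,\dots,\A_k)\to\B$ is a functor $\A_1\times\dots\times\A_k\to\B$ together with \emph{constraints}
\[\delta_i\colon f(\dots,a_i,\dots)\oplus f(\dots,a_i',\dots)\to f(\dots,a_i\oplus a_i',\dots)\]
satisfying the following axioms.
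\begin{enumerate}
\item Each $\delta_i$ is natural in all of its arguments.
\item If an argument of $f$ is $0$ or $\id_0$, then so is its value. If an argument of $\delta_i$ is $0$, then $\delta_i$ is an identity.
\item $\delta_i\circ(\delta_i\oplus\id)=\delta_i\circ(\id\oplus\delta_i)$ and $f(\dots,\gamma,\dots)\circ\delta_i=\delta_i\circ\gamma$.
\item $\delta_i\circ(\delta_j\oplus\delta_j)=\delta_j\circ(\delta_i\oplus\delta_i)\circ(\id\oplus\gamma\oplus\id)$ for $i\neq j$.
\end{enumerate}
When $k=1$ we call $f$ \emph{linear}; it is then a strictly unital lax symmetric monoidal functor, and we write $\delta^f$ for its constraint. It is \emph{strict} if $\delta^f$ is the identity.
\end{defn}

Multilinear functors form a multicategory $\permmc$, whose $0$-morphisms $()\to\B$ are the objects of $\B$. The constraint of $g(f_1,\dots,f_n)$ in the $i$th variable of $f_j$ is $g(\dots,\delta_i^{f_j},\dots)\circ\delta_j^g$. Categories, functors and transformations enriched in $\permmc$ carry the prefix $\PC$. Reordering variables makes $\permmc$ symmetric, so $\PC$-categories have opposites.

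\begin{thm}[{\cite[Theorem 1.1]{EM}}]
The $K$-theory of permutative categories is given by a multifunctor $\K\colon\permmc\to\Spec$.
\end{thm}

We fix any such multifunctor, symmetric or not.

Let $\perm(\A,\B)$ be the category of linear functors and monoidal natural transformations. It is permutative, with sum, unit and symmetry all defined pointwise. We write composition in diagrammatic order, as
\[c\colon(\perm(\A,\B),\perm(\B,\C))\to\perm(\A,\C),\qquad c(f,g)=g\circ f.\]
Its constraint in $g$ is the identity, and its constraint in $f$ has components
\[\delta^g\colon g(f(a))\oplus g(f'(a))\to g(f(a)\oplus f'(a)).\]

\begin{prop}[{\cite[Example 3.4]{Gu}, \cite[Chapter 6]{JY}}]\label{prop:perm}
With this composition, permutative categories form a $\PC$-category $\perm$.
\end{prop}

Because of the order of its variables, $c$ is the composition $\mu$ of $\perm^\op$. Interchanging the variables in the composition axiom identifies a $\PC$-functor $X\colon C^\op\to\perm$ with a $\PC$-functor $C\to\perm^\op$. A transformation $X\to X'$ then becomes a transformation $X'\to X$.

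\section{A categorical Mackey functor as a quotient of a representable}\label{sec:key}

Let $C$ be a $\PC$-category and let $X\colon C^\op\to\perm$ be a $\PC$-functor. Let $\F$ be the free permutative category on one object; its objects are the integers $n\geq0$ and its morphisms are the permutations. Example \ref{ex:rep}, with $D=\perm^\op$ and $U=\F$, provides a right $C$-module
\[\wh X(A)=\perm(\F,X(A)),\qquad\wh\rho=c(1,X).\]
It also provides a map of modules $\wh\alpha_A=c(1,\alpha_A)$ for each $\PC$-natural transformation $\alpha\colon X\to X'$. In this section we push this structure down to $X$.

For a permutative category $\A$, define
\[e\colon\perm(\F,\A)\to\A,\qquad e(f)=f(1).\]
This is a strict linear functor, since the permutative structure on its source is pointwise. It is surjective on objects and morphisms. Indeed, an object $a$ is the image of the strict functor $\iota(a)\colon n\mapsto a^{\oplus n}$, and a morphism $\phi$ is the image of the monoidal transformation $\iota(\phi)$ with components $\phi^{\oplus n}$.

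\begin{lemma}\label{lem:cancel}
Let $f\colon\A\times\A_2\times\dots\times\A_k\to\B$ be a functor equipped with morphisms $\delta_i$ as in Definition \ref{defn:multilinear}, with no axioms assumed. Then $f$ and its $\delta_i$ are determined by the composite $f(e,1,\dots,1)$. If this composite is multilinear, then so is $f$.
\end{lemma}

\begin{proof}
Since $e$ is strict, the values and constraints of the composite are those of $f$, taken at the images under $e$ of the arguments. Surjectivity gives the first claim.

An instance of one of the axioms for $f$ is an equation involving some objects or morphisms of $\A$. Choose a preimage of each, taking $0$ and $\id_0$ as the preimages of $0$ and $\id_0$. Since $e$ preserves $\oplus$, $0$ and $\gamma$, the same axiom for the composite at these preimages is the very same equation in $\B$.
\end{proof}

Consider the usual evaluation functor $\ev\colon\A\times\perm(\A,\B)\to\B$. It sends $(a,g)$ to $g(a)$, and it sends a pair $(\phi\colon a\to a',\ \theta\colon g\to g')$ to $\theta_{a'}\circ g(\phi)$; this formula is continuous in the topological case. As in \cite[\S5]{BO}, equip it with $\delta^g$ in the first variable and the identity in the second. Thus $\ev(1,g)=g$ for each linear functor $g$. We have
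\begin{equation}\label{eq:key}
\ev(e,1)=ec\colon(\perm(\F,\A),\perm(\A,\B))\to\B,
\end{equation}
because both sides are the functor $(f,g)\mapsto g(f(1))$, with constraint $\delta^g$ in $f$ and identity constraint in $g$. The right side is a composite of multilinear functors, so $\ev$ is bilinear by Lemma \ref{lem:cancel}.

\begin{thm}\label{thm:quotient}
The bilinear functors $\rho=\ev(1,X)$ make the categories $X(A)$ into a right $C$-module, and $e\colon\wh X\to X$ is a map of modules. Every $\PC$-natural transformation $\alpha\colon X\to X'$ is a map of modules.
\end{thm}

\begin{proof}
Substituting $X$ or $\alpha_A$ into the second variable of (\ref{eq:key}) gives
\[\rho(e,1)=e\wh\rho\qquad\text{and}\qquad\alpha_Ae=e\wh\alpha_A.\]
The first equation says that $e$ respects the actions. Using both, together with the module equations for $\wh X$ and $\wh\alpha$, we obtain
\begin{align*}
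\rho(\rho,1)(e,1,1)&=e\wh\rho(\wh\rho,1)=e\wh\rho(1,\mu)=\rho(1,\mu)(e,1,1),\\
\rho(1,u)e&=e\wh\rho(1,u)=e,\\
\alpha_A\rho(e,1)&=e\wh\alpha_A\wh\rho=e\wh\rho\,'(\wh\alpha_B,1)=\rho'(\alpha_B,1)(e,1).
\end{align*}
Cancelling $e$ by Lemma \ref{lem:cancel} leaves the three equations of Definition \ref{defn:module}.
\end{proof}

\section{From categorical Mackey functors to equivariant spectra}\label{sec:main}

We now specialize to the Burnside category. Fix a finite group $G$.

\begin{defn}
The $\PC$-category $\GE$ has the finite $G$-sets as objects. Its morphism category $\GE(A,B)$ is the groupoid of spans from $A$ to $B$ under disjoint union, and composition is by pullback. Let $\GB=\K_\bullet\GE$. A \emph{Mackey functor of permutative categories} is a $\PC$-functor $\GE^\op\to\perm$.
\end{defn}

We use the strict model of $\GE$ from \cite{GM}, which corrects the treatment of units in \cite[Definition 7.2]{BO}. The proof below works for any small $\PC$-category, so this choice plays no role. As in \cite{BO}, the following theorem is what allows the output to be read as a $G$-spectrum; see also Remark \ref{rem:machine}.

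\begin{thm}[\cite{GM}]\label{thm:GM}
For the $K$-theory machine used by Guillou and May, there is a zigzag of Quillen equivalences between genuine $G$-spectra and $\Fun_{\Spec}(\GB^\op,\Spec)$. The $G$-spectrum corresponding to $Y$ has homotopy Mackey functors $A\mapsto\pi_nY(A)$, and $\GB(-,Z)$ corresponds to $\Sigma^\infty_GZ_+$.
\end{thm}

Here is the precise form of Theorem \ref{thm:main}.

\begin{thm}[{\cite[Theorem 7.5]{BO}}]\label{thm:precise}
There is a functor
\[K_G\colon\Fun_{\PC}(\GE^\op,\perm)\to\Fun_{\Spec}(\GB^\op,\Spec)\]
such that $K_G(X)(A)=\K(X(A))$ and $K_G(\alpha)_A=\K(\alpha_A)$. For a span $s\in\GE(A,B)$, the point $\K(s)\colon S\to\GB(A,B)$ acts on $K_G(X)$ by the map $\K(X(s))$.
\end{thm}

The next result is not needed for the theorem. It shows that the representable module alone already gives the right $G$-spectrum. From here on we use the standard fact that $\K$ is a group completion; in particular, a linear functor that is a homotopy equivalence on classifying spaces induces a stable equivalence.

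\begin{prop}\label{prop:equiv}
The natural map $\K e\colon\K\wh X\to K_G(X)$ of spectral Mackey functors is an objectwise stable equivalence.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:precise}]
Theorem \ref{thm:quotient} gives a functor from $\PC$-functors to right $\GE$-modules that leaves the categories $X(A)$ and the components $\alpha_A$ unchanged. Let $K_G$ be its composite with the functor of Lemma \ref{lem:K}. The last claim follows by applying $\K$ to the equation $\rho(1,s)=\ev(1,X(s))=X(s)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:equiv}]
The functor $\iota\colon\A\to\perm(\F,\A)$ satisfies $e\iota=\id$. For a linear functor $f\colon\F\to\A$, the iterated constraints $f(1)^{\oplus n}\to f(n)$ form a monoidal natural transformation $\iota e(f)\to f$, by axioms (1)--(3). It is natural in $f$ because the morphisms of $\perm(\F,\A)$ are monoidal. Hence $e$ is a homotopy equivalence on classifying spaces.
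\end{proof}

\begin{rem}
When $\K$ is symmetric, $K_G$ is exactly the functor of \cite{BO}. Their $\Phi$ is adjoint to $\K(\ev)$, so $\Phi\circ\K_\bullet X$ is adjoint to $\K(\ev(1,X))=\K\rho$. The functor $\Phi$ itself is the case $C=\perm^\op$, $X=\id$ of our construction.
\end{rem}

\begin{rem}\label{rem:machine}
Theorem \ref{thm:precise} holds for every multifunctor on $\permmc$, and we make no comparison between machines. The published proof of Theorem \ref{thm:GM} uses the machine of \cite{GMMO}, which is not claimed to be symmetric and which accepts only invertible constraints.

The lack of symmetry is a problem for the argument of \cite{BO}, which identifies $\K_\bullet(\GE^\op)$ with $(\K_\bullet\GE)^\op$; see \cite[Remark 10.5.5]{JY}, and see \cite{CCP} for a covariant alternative. It is harmless for right modules, here as in \cite{MM}. As for invertibility, the constraints of $\rho$ are those of the linear functors $X(s)$ and $s\mapsto X(s)$. Our proof therefore applies unchanged to the machine of \cite{GMMO} whenever these functors and the $\alpha_A$ have invertible constraints. This includes both examples below.
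\end{rem}

\section{Eilenberg--MacLane spectra and suspension spectra}\label{sec:examples}

Recall that $\pi_0\K\A$ is naturally the Grothendieck group of the components of $\A$, with an object $a$ represented by $\K(a)\colon S\to\K\A$. Thus $\pi_0\GB$ is the usual Burnside category $\B_G$, whose morphism groups are generated by the classes $[s]$ of spans. By Theorem \ref{thm:precise}, the $n$th homotopy Mackey functor of $K_G(X)$ sends $A$ to $\pi_n\K X(A)$ and $[s]$ to $\pi_n\K(X(s))$.

\begin{proof}[Proof of Corollary \ref{cor:EM}]
Let $M$ be an additive functor from $\B_G^\op$ to abelian groups. Regard each $M(A)$ as a discrete permutative category, so that $\perm(M(B),M(A))$ is the discrete group of homomorphisms. The rule $s\mapsto M[s]$ is constant on isomorphism classes and preserves sums, composites and units. Since its targets are discrete, it defines a $\PC$-functor with identity constraints, naturally in $M$.

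The spectrum $\K M(A)$ has $\pi_0=M(A)$ and no other homotopy groups, and $[s]$ acts on $\pi_0$ by $M[s]$. Hence $K_G(M)$ is an Eilenberg--MacLane spectrum for $M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:susp}]
The input is the represented $\PC$-functor $S_Z$ defined in \cite[\S9]{BO}. It has $S_Z(A)=\GE(A,Z)$, the functor $S_Z(s)$ is precomposition with $s$, and the constraints of $S_Z(s)$ and of $s\mapsto S_Z(s)$ are the two constraints of $\mu$. Its action $\rho$ is therefore $\mu$, and $\K\mu$ is the composition of $\GB$. So $K_G(S_Z)=\GB(-,Z)$, which corresponds to $\Sigma^\infty_GZ_+$ by Theorem \ref{thm:GM}.
\end{proof}

\end{document}
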